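\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Pd}{\operatorname{pd}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ho}{\operatorname{H}\nolimits}
\newcommand{\V}{\operatorname{V}\nolimits}
\newcommand{\Z}{\operatorname{Z}\nolimits}
\newcommand{\cid}{\operatorname{cid}\nolimits}
\newcommand{\codim}{\operatorname{codim}\nolimits}
\newcommand{\hgt}{\operatorname{ht}\nolimits}
\newcommand{\res}{\operatorname{res}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kk}{\overline{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{example}{Example}

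\begin{document}
\title{On the dimension of support varieties over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over a commutative Noetherian local ring, every irreducible component of the cohomological support variety of a nonzero complex with finitely generated homology has dimension at least the complete intersection defect of the ring. Consequently, the complete intersections are the \emph{only} local rings over which all cones are support varieties, as conjectured by Briggs, Grifo and Pollitz.
\end{abstract}

\maketitle

\section{Introduction}

Support varieties entered commutative algebra with Avramov's 1989 paper \cite{Avramov1}, and their theory over complete intersections was developed by Avramov and Buchweitz in \cite{AB2}. To a finitely generated module over such a ring one attaches a cone in affine space, whose dimension is the complexity of the module. Bergh showed in \cite{Bergh2}, as did Avramov and Iyengar in \cite{AI}, that every cone arises in this way. The construction was extended to arbitrary local rings by Jorgensen in \cite{Jorgensen} and by Pollitz in \cite{Pollitz1,Pollitz2}. Let $A$ be a local ring, write its completion minimally as the quotient of a regular local ring by an ideal, and let $n$ be the number of generators of this ideal. Then every bounded complex $M$ of finitely generated $A$-modules has a support variety $\V_A(M)$, a cone in affine $n$-space. The number $\cid A = n - \codim A$ is the \emph{complete intersection defect} of $A$, and it is zero precisely when $A$ is a complete intersection.

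The \emph{realizability question} asks whether every cone is the variety of a complex over $A$. Pollitz showed in \cite{Pollitz1} that every hypersurface is. On the other hand, he proved in \cite[Theorem 6.1.6]{Pollitz2} that the origin is the variety of a nonzero \emph{module} only when $A$ is a complete intersection. In \cite{BGP1}, Briggs, Grifo and Pollitz established the inequality
\begin{equation*}\label{bound}
\dim \V_A(M) \geq \cid A \tag{$*$}
\end{equation*}
for all nonzero complexes over Cohen-Macaulay rings, with strict inequality unless the ring is a complete intersection. They also determined the varieties that occur over Golod rings. Then in \cite{BGP2} they proved (\ref{bound}) for rings defined by monomials in a regular sequence, and they conjectured that the realizability question has a negative answer over \emph{every} local ring which is not a complete intersection. The difficulty lies with rings of small depth. For a general ring, the numerical bound of \cite{BGP1} has the depth of $A$ in place of its dimension, and so it says nothing once $\dim A - \depth A$ exceeds $\cid A$. By a theorem of Bruns (see \cite{Bruns1}), the former number can be arbitrarily large already when $n=3$.

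In this paper we prove the conjecture, by showing that (\ref{bound}) holds for every nonzero complex over every local ring. In fact, the inequality holds for \emph{each irreducible component} of $\V_A(M)$ (Theorem \ref{dimension}). It is strict whenever $A$ is unmixed and not a complete intersection (Theorem \ref{unmixed}); the unmixed rings include all Cohen-Macaulay rings and all complete domains. Both bounds are sharp. As an application, we determine the support varieties over unmixed rings of codimension two, with no assumption on the depth.

One step in the proofs parallels the method used by Bergh in \cite{Bergh1} to study the vanishing of (co)homology. There, after a faithfully flat extension, the complexity of a module is lowered one step at a time by forming the cone on a cohomological operator of degree two, and the essential point is that every \emph{power} of the operator lowers the complexity as well. We apply a similar reduction locally, at a point lying on only one component of the variety. If the component has codimension $r$, then $n-r$ reductions leave an isolated point. We then form the cones on all the powers of the remaining $r$ operators, and pass to the limit. The resulting connecting homomorphism is nonzero, and it is given by a product of $r$ Koszul cycles of degree one. Such products were studied by Wiebe in \cite{Wiebe} and by Bruns in \cite{Bruns2}; the latter showed, for rings containing a field, that they are boundaries when $r > \codim A$. We need a stronger statement, in which the Koszul differential is twisted by the operators, and we deduce it from the existence of big Cohen-Macaulay modules, due to Hochster and Andr\'e (see \cite{Hochster} and \cite{Andre}).

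\section{Preliminaries}

Throughout, $(A,\m,k)$ is a commutative Noetherian local ring. A complex is \emph{finite} if it is a bounded complex of finitely generated modules, and \emph{nonzero} if its homology is nonzero. Write the completion of $A$ as $\widehat{A} = Q_0/I_0$, where $(Q_0,\n_0)$ is a complete regular local ring and $I_0 \subseteq \n_0^2$. By \cite[Chapitre 0, (10.3.1)]{Grothendieck} there is a flat local homomorphism $Q_0 \to Q$, where $Q$ is a complete regular local ring with maximal ideal $\n = \n_0Q$, whose residue field is an algebraic closure $\kk$ of $k$. We put
$$I = I_0Q, \qquad R = Q/I, \qquad n = \dim_{\kk} I/\n I.$$
The map $A \to R$ is faithfully flat, and a minimal generating set of $I_0$ is also one of $I$. The \emph{codimension} of $A$ is $\codim A = \hgt I_0 = \hgt I$, and $\cid A = n - \codim A$.

Let $M$ be a nonzero finite complex over $A$. Its \emph{support variety} is the subset
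$$\V_A(M) = \{ 0 \} \cup \{ f + \n I \mid f \in I \setminus \n I \text{ and } \Pd_{Q/(f)} (R \otimes_A M) = \infty \}$$
of $I/\n I$. By \cite[Theorem 5.2.4]{Pollitz2} this is the variety studied in the papers cited in the introduction (see also \cite[Section 2]{BGP2}). A minimal generating set $f_1, \dots, f_n$ of $I$ identifies $I/\n I$ with $\kk^n$, and we denote the coordinate functions by $\chi_1, \dots, \chi_n$. A \emph{cone} is the zero set of a family of homogeneous polynomials of positive degrees. It is \emph{defined over $k$} if, when the $f_i$ are taken from $I_0$, the polynomials may be chosen in $k[\chi_1, \dots, \chi_n]$. We write $\Z(\eta)$ for the zero set of a single polynomial $\eta$.

We shall reduce varieties by operators that are not homogeneous, and for this reason we work with \emph{differential modules}, that is, modules equipped with an endomorphism of square zero. A short exact sequence of differential modules induces an exact triangle in homology. If $g$ is a non-zerodivisor on a differential module $C$, then $C/g^tC$ plays the role of the cone on the power $g^t$, and the direct limit of these quotients under multiplication by $g$ is $C[g^{-1}]/C$. The following elementary lemma is analogous to \cite[Lemma 2.1]{Bergh1}.

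\begin{lemma}\label{reducing}
Let $C$ be a differential module over a commutative Noetherian ring $P$, and let $g \in P$ be a non-zerodivisor on $C$.
\begin{enumerate}
\item[(i)] If $C$ is finitely generated, then the support of $\Ho(C/gC)$ consists of the primes in the support of $\Ho(C)$ that contain $g$.
\item[(ii)] If $\mathfrak{M}$ is a prime containing $g$, and $\Ho(C)_{\mathfrak{M}}$ has finite length, then the connecting homomorphism $\Ho(C[g^{-1}]/C) \to \Ho(C)$ becomes bijective after localizing at $\mathfrak{M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from Nakayama's lemma and the exact sequence
$$0 \to \Ho(C)/g\Ho(C) \to \Ho(C/gC) \to (0:_{\Ho(C)} g) \to 0.$$

(ii) The third term in the exact triangle is $\Ho(C)[g^{-1}]$. Its localization at $\mathfrak{M}$ is zero, since a power of $g$ annihilates $\Ho(C)_{\mathfrak{M}}$.
\end{proof}

Let $x_1, \dots, x_e$ be a regular system of parameters of $Q_0$, and let $(\Lambda,d)$ be the Koszul complex on these elements over $Q$. Thus $\Lambda$ is the exterior algebra on elements $\xi_1, \dots, \xi_e$ of degree one with $d\xi_j = x_j$, and it is a free resolution of $\kk$. Given a minimal generating set $f_1, \dots, f_n$ of $I$, choose elements $z_i \in \Lambda_1$ with $dz_i = f_i$. For a finite complex $M$ over $A$, consider the complex $N = \Lambda \otimes_Q (R \otimes_A M)$, whose differential we also denote by $d$. It is a differential graded (DG) module over $\Lambda \otimes_Q R$. We define
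$$C(M) = N[\chi_1, \dots, \chi_n], \qquad \partial = d + \sum_{i=1}^n \chi_i z_i.$$
As $\partial^2 = \sum \chi_i f_i = 0$, this is a finitely generated differential module over $Q[\chi_1, \dots, \chi_n]$. It is a complex if each $\chi_i$ is given homological degree $-2$. Complexes of this kind go back to \cite{AB1}, and they are known to compute support varieties (see \cite{Pollitz2}). We include a proof of the form we need.

\begin{lemma}\label{variety}
Let $M$ be a nonzero finite complex over $A$. Then $\Ho(C(M))$ is a finitely generated graded $\kk[\chi_1, \dots, \chi_n]$-module, and $\V_A(M)$ is the set of closed points in its support. In particular, $\V_A(M)$ is a cone defined over $k$.
\end{lemma}

\begin{proof}
The equalities $\partial \xi_j + \xi_j \partial = x_j$ show that $\n$ annihilates $\Ho(C(M))$, and the first claim follows. Let $a_1, \dots, a_n$ be elements of $Q$, let $a \in \kk^n$ be the corresponding point, and put $f = \sum a_if_i$ and $z = \sum a_iz_i$. The sequence $\chi_1 - a_1, \dots, \chi_n - a_n$ is regular on $C(M)$, with quotient $(N,d+z)$. By Lemma \ref{reducing}(i), the point $a$ belongs to the support of $\Ho(C(M))$ if and only if $\Ho(N,d+z) \neq 0$. Taking all the $a_i$ to be zero, we see that the origin belongs to the support, since the Koszul homology of a nonzero finite complex is nonzero.

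Suppose now that $a \neq 0$, so that $f$ is a nonzero element of $\n^2$. By \cite[Theorem 4]{Tate}, the minimal free resolution of $\kk$ over $Q/(f)$ is
\begin{equation*}\label{tate}
T = \bigoplus_{j \geq 0} (\Lambda/f\Lambda)\, y^{(j)}, \qquad d(vy^{(j)}) = (dv)y^{(j)} + zv y^{(j-1)}, \tag{$\dagger$}
\end{equation*}
where $y^{(j)}$ has degree $2j$ and $y^{(-1)}=0$. In high degrees, the complex $T \otimes_{Q/(f)} (R \otimes_A M)$ is the periodic complex formed by the even and odd parts of $(N,d+z)$. Hence $\Ho(N,d+z) \neq 0$ if and only if $\Pd_{Q/(f)}(R \otimes_A M) = \infty$. This proves the second claim, and it also shows that the latter condition depends only on the class of $f$ modulo $\n I$.

Finally, if the $f_i$ and the $z_i$ are chosen over $Q_0$, then $C(M)$ is obtained by flat base change from $Q_0$. Its homology is then extended from a graded $k[\chi_1, \dots, \chi_n]$-module, so its support is a cone defined over $k$.
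\end{proof}

Over a general local ring the operators $\chi_i$ do not act on every complex, but they can be lifted to self-extensions of the residue field. This gives the following result of Pollitz (see \cite{Pollitz1}).

\begin{lemma}\label{hypersurface}
For every homogeneous polynomial $\eta \in k[\chi_1, \dots, \chi_n]$ of degree $m \geq 1$, there is a nonzero finite complex $K_{\eta}$ over $A$ with $\V_A(K_{\eta}) = \Z(\eta)$.
\end{lemma}

\begin{proof}
Choose the $f_i$ and the $z_i$ over $Q_0$. In degrees at most two, the minimal free resolution $X$ of $k$ over $\widehat{A}$ is obtained from the Koszul complex by adjoining basis elements $y_1, \dots, y_n$ of degree two with $dy_i = z_i$ (see \cite[Section 6.3]{Avramov2}). Let
$$\theta_i \in \Hom_{\widehat{A}}(X_2,k) = \Ext_A^2(k,k)$$
be the map sending $y_i$ to $1$, and sending the other $y_j$ and the Koszul part of $X_2$ to zero. Substituting $\theta_i$ for $\chi_i$ in $\eta$, with the factors of each monomial taken in some order, we obtain a morphism $k \to \Sigma^{2m}k$ in the derived category of $A$. Let $K_{\eta}$ be a finite complex representing its cone.

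Let $a \neq 0$, $f$ and $T$ be as in the previous proof. The chain map $\theta \colon T \to \Sigma^2T$ given by $vy^{(j)} \mapsto vy^{(j-1)}$ represents an element of $\Ext^2_{Q/(f)}(\kk,\kk)$. In degrees at most two, a comparison map $T \to R \otimes_{\widehat{A}} X$ is given by the natural map on the Koszul part together with $y^{(1)} \mapsto \sum a_iy_i$. Therefore base change to $R$, followed by restriction to $Q/(f)$, takes $\theta_i$ to $a_i\theta$, and takes $K_{\eta}$ to the cone on $\eta(a)\theta^m$. If $\eta(a) \neq 0$, then this cone has finite projective dimension, because $\theta^m$ is surjective and its kernel is a bounded complex of free modules. If $\eta(a)=0$, then the cone is a sum of two shifts of $\kk$, and its projective dimension is infinite.
\end{proof}

A module $B$ over a local ring, not necessarily finitely generated, is a \emph{balanced big Cohen-Macaulay module} if every system of parameters is a regular sequence on $B$; this includes the requirement that $B$ differ from its product with the maximal ideal. Every local ring has such a module, by \cite{Hochster}, \cite{Andre} and \cite[Corollary 8.5.3]{BH}. We use this theorem through the following standard consequence.

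\begin{lemma}\label{big}
For every prime ideal $\p$ of $Q$, there is a $Q$-module $B$ of flat dimension at most $\hgt \p$ such that $\p B = 0$ and $B \neq \n B$.
\end{lemma}

\begin{proof}
Let $B$ be a balanced big Cohen-Macaulay module over $Q/\p$, and let $j$ be its flat dimension over the regular ring $Q$. The functor $\Tor^Q_j(B,-)$ is left exact, and it is nonzero on $Q/\q$ for some prime $\q$. It is then nonzero on the fraction field of $Q/\q$. Thus $\q$ contains $\p$, and the $j$th Koszul homology of $B_{\q}$ on a regular system of parameters of $Q_{\q}$ is nonzero. The ideal $\q/\p$ has height $l = \hgt \q - \hgt \p$, so it contains $l$ elements forming part of a system of parameters of $Q/\p$. These form a weakly regular sequence on $B_{\q}$. By \cite[Theorem 1.6.16]{BH}, the Koszul homology therefore vanishes in degrees greater than $\hgt \q - l = \hgt \p$.
\end{proof}

We close this section with a fact about the extension $A \to R$. The ring $A$ is \emph{unmixed} if $\dim \widehat{A}/\p = \dim A$ for every associated prime $\p$ of $\widehat{A}$, that is, if all the associated primes of the ideal $I_0$ have height $\codim A$. The same is then true of $I$. Namely, let $\q$ be an associated prime of $I$, and put $\p = \q \cap Q_0$. By \cite[Theorem 23.3]{Matsumura}, both $(Q_0/I_0)_{\p}$ and the fiber $Q_{\q}/\p Q_{\q}$ have depth zero. The fiber is Cohen-Macaulay, since $Q_{\q}$ is, and so it is Artinian. Consequently $\hgt \q = \hgt \p = \codim A$.

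\section{Dimension results}

In this section we fix a nonzero finite complex $M$ over $A$, and we keep the notation $f_i$, $z_i$ and $\Lambda$ from above. We start with the twisted version of the theorem of Bruns mentioned in the introduction; his statement is recovered from the first case by setting the $\chi_i$ equal to zero. The second case will be needed for unmixed rings. The annihilator ideals occurring in it are those which appear in the form of the monomial conjecture given by Strooker and St\"uckrad in \cite{SS}.

\begin{lemma}\label{boundary}
Let $J = (f_1, \dots, f_r)$ for some $r \leq n$, and suppose there is a prime ideal $\p \supseteq J$ of $Q$ such that either
\begin{enumerate}
\item[(i)] $\hgt \p < r$, or
\item[(ii)] $\hgt \p = r$ and $(J : \p) \subseteq I$.
\end{enumerate}
Then there is a polynomial $u \in (\Lambda \otimes_Q R)[\chi_1, \dots, \chi_r]$, whose coefficients have degrees congruent to $r+1$ modulo two, such that
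$$du + \sum_{i=1}^r \chi_i z_i u = z_1 \cdots z_r.$$
\end{lemma}

\begin{proof}
Let $E$ be the Koszul complex on $f_1, \dots, f_r$ over $Q$, with exterior generators $\varepsilon_i$ satisfying $d\varepsilon_i = f_i$. The assignment $\varepsilon_i \mapsto z_i$ defines a morphism $E \to \Lambda$ of DG algebras, and so $\Lambda \to \kk$ is a surjective quasi-isomorphism of DG $E$-modules.

Choose a module $B$ for the prime $\p$ as in Lemma \ref{big}, together with a surjection $B \to \kk$. As $JB=0$, we may regard $B$ as a DG $E$-module concentrated in degree zero. Let $F \to B$ be a semifree resolution over $E$ with $F_j=0$ for $j<0$. The composite $F \to B \to \kk$ lifts to a morphism $\varphi \colon F \to \Lambda$ of DG $E$-modules (see \cite[Sections 1.3 and 2.2]{Avramov2} for these two facts). The image of $F_0$ in $\Lambda_0 = Q$ is not contained in $\n$, so there is an element $b \in F_0$ with $\varphi(b)=1$. The element $w = \varepsilon_1 \cdots \varepsilon_r b$ of $F_r$ satisfies
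$$dw \in JF, \qquad \varepsilon_i w = 0, \qquad \varphi(w) = z_1 \cdots z_r.$$
Since $F$ is a free resolution of $B$ over $Q$, the element $w$ defines a class in $\Tor_r^Q(B,Q/J)$.

We claim that the image of this class in $\Tor^Q_r(B,R)$ is zero. In case (i) the latter group vanishes. In case (ii), put $L = (J:\p)/J$. A set of $m$ generators of $\p$ gives an exact sequence
$$0 \to L \to Q/J \to (Q/J)^m.$$
The functor $\Tor_r^Q(B,-)$ is left exact, and it takes the right-hand map to zero because $\p B=0$. Hence $\Tor_r^Q(B,L) \to \Tor_r^Q(B,Q/J)$ is surjective. By assumption the composite $L \to Q/J \to R$ is zero, and the claim follows.

Now consider the operator $\varepsilon = \sum_{i=1}^r \chi_i \varepsilon_i$ on $(F \otimes_Q R)[\chi_1, \dots, \chi_r]$. It satisfies $\varepsilon^2=0$, $d\varepsilon + \varepsilon d=0$ and $\varepsilon w=0$. We construct elements $u_0, u_1, \dots$, where $u_j$ is a form of degree $j$ in the $\chi_i$ with coefficients in $F_{r+1+2j} \otimes_Q R$, such that
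$$du_0 = w, \qquad du_{j+1} = -\varepsilon u_j.$$
The element $u_0$ exists by the claim. Once $u_0, \dots, u_j$ have been chosen, we have $d(\varepsilon u_j) = -\varepsilon\, du_j = 0$. The coefficients of $\varepsilon u_j$ are therefore cycles of degree $r+2+2j$. They are boundaries, as the flat dimension of $B$ is at most $r$, and so $u_{j+1}$ exists. Since $\Lambda$ is bounded, the sum $u = \sum_j \varphi(u_j)$ is finite, and it has the required properties.
\end{proof}

The next theorem is the main step. It shows that a linear subspace which avoids just one component of the variety must be spanned by a regular sequence.

\begin{theorem}\label{regular}
Let $W$ be an irreducible component of $\V_A(M)$. Let $f_1, \dots, f_r$ be elements of $I$ whose classes form a basis of a subspace $Y \subseteq I/\n I$ with $Y \cap W = \{ 0 \}$, and put $J=(f_1, \dots, f_r)$. Then $f_1, \dots, f_r$ is a $Q$-regular sequence, and $(J : \p) \not\subseteq I$ for every minimal prime $\p$ of $J$.
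\end{theorem}

\begin{proof}
Extend the given elements to a minimal generating set $f_1, \dots, f_n$ of $I$, so that $Y$ is the zero set of $\chi_{r+1}, \dots, \chi_n$. As $W$ is a cone meeting $Y$ only in the origin, the projection $W \to \kk^n/Y$ is a finite morphism. Choose a point $a \in W$ lying on no other component of $\V_A(M)$. The set $W \cap (a+Y)$ is finite, and so $a$ is an isolated point of $\V_A(M) \cap (a+Y)$. Lift the coordinates of $a$ to elements $a_1, \dots, a_n$ of $Q$, and put $\tau_i = \chi_i - a_i$.

We first reduce by the operators $\tau_{r+1}, \dots, \tau_n$. These form a regular sequence on $C(M)$, and the quotient is
$$C_0 = N[\tau_1, \dots, \tau_r], \qquad \partial = \delta + \sum_{i=1}^r \tau_iz_i, \qquad \text{where } \delta = d + \sum_{i=1}^n a_iz_i.$$
By Lemma \ref{reducing}(i) and Lemma \ref{variety}, the closed points in the support of $\Ho(C_0)$ are those of $\V_A(M) \cap (a+Y)$. Consequently, if $\mathfrak{M}$ denotes the maximal ideal $(\n, \tau_1, \dots, \tau_r)$ of $Q[\tau_1, \dots, \tau_r]$, then $\Ho(C_0)_{\mathfrak{M}}$ is nonzero and of finite length.

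Next we use the powers of the remaining operators. For $1 \leq j \leq r$, define
$$C_j = C_{j-1}[\tau_j^{-1}]/C_{j-1}.$$
The elements of $C_j$ are the finite sums $\sum v_{\alpha} \tau^{\alpha}$ with $v_{\alpha} \in N$, where $\alpha_i<0$ for $i \leq j$ and $\alpha_i \geq 0$ for $i>j$. In particular, $\tau_j$ is a non-zerodivisor on $C_{j-1}$. By Lemma \ref{reducing}(ii) and induction on $j$, each of the connecting homomorphisms $\Ho(C_j) \to \Ho(C_{j-1})$ becomes bijective after localizing at $\mathfrak{M}$. Their composite
$$\Delta \colon \Ho(C_r) \to \Ho(C_0)$$
is therefore nonzero.

To compute $\Delta$, write a cycle of $C_j$ as $\sum_{l<0} c_l\tau_j^l$, where the $c_l$ do not involve $\tau_j$. The same expression defines an element of $C_{j-1}[\tau_j^{-1}]$. Its image under $\partial$ lies in $C_{j-1}$, and the only term of this image in which the exponent of $\tau_j$ is not negative is $z_jc_{-1}$. Thus the connecting homomorphism takes the class of our cycle to that of $z_jc_{-1}$. It follows that for every cycle $c \in C_r$ we have
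$$\Delta [c] = [z_1 \cdots z_r \res (c)],$$
where $\res(c) \in N$ is the coefficient of $\tau_1^{-1} \cdots \tau_r^{-1}$ in $c$.

Suppose now that the conclusion of the theorem fails. As $Q$ is Cohen-Macaulay, there is then a prime $\p$ satisfying one of the two conditions of Lemma \ref{boundary}. Let $u$ be the polynomial provided by that lemma. Take new indeterminates $\sigma_1, \dots, \sigma_r$, and put $u' = u(\sigma_1 - \tau_1, \dots, \sigma_r - \tau_r)$. Since $N$ is a DG module over $\Lambda \otimes_Q R$, the element $u'$ acts on $C_r[\sigma_1, \dots, \sigma_r]$. For a cycle $c \in C_r$, the Leibniz rule and the graded commutativity of $\Lambda$ give
\begin{align*}
\Big( \delta + \sum_{i=1}^r \sigma_iz_i \Big)(u'c)
&= \Big( du' + \sum_{i=1}^r (\sigma_i - \tau_i)z_iu' \Big) c + (-1)^{r+1} u'\, \partial c \\
&= z_1 \cdots z_r\, c.
\end{align*}
The map $\res \colon C_r[\sigma_1, \dots, \sigma_r] \to N[\sigma_1, \dots, \sigma_r]$ commutes with $\delta$, with the $\sigma_i$ and with the $z_i$. Therefore
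$$\Big( \delta + \sum_{i=1}^r \sigma_iz_i \Big) \res (u'c) = z_1 \cdots z_r \res(c).$$
After renaming $\sigma_i$ as $\tau_i$, this says that $z_1 \cdots z_r \res(c)$ is a boundary in $C_0$. Hence $\Delta=0$, a contradiction.
\end{proof}

The lower bound on the dimension is a direct consequence.

\begin{theorem}\label{dimension}
Every irreducible component of $\V_A(M)$ has dimension at least $\cid A$.
\end{theorem}

\begin{proof}
Let $W$ be a component, and put $r = n - \dim W$. Since $W$ is a cone and $\kk$ is infinite, there is a linear subspace of dimension $r$ meeting $W$ only in the origin. By Theorem \ref{regular} the ideal $I$ contains a $Q$-regular sequence of length $r$. Thus $r \leq \codim A$, that is, $\dim W \geq \cid A$.
\end{proof}

We can now settle the conjecture from \cite{BGP2}.

\begin{theorem}\label{realizability}
The following are equivalent for a local ring $A$.
\begin{enumerate}
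\item[(i)] The ring $A$ is a complete intersection.
\item[(ii)] Every cone in $\kk^n$ defined over $k$ is the support variety of a nonzero finite complex over $A$.
\item[(iii)] There is a nonzero finite complex over $A$ whose support variety is $\{ 0 \}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (i) holds. By \cite{Bergh2} and \cite{AI}, every cone defined over $k$ is the variety of a nonzero finitely generated $\widehat{A}$-module. Tensoring this module with the Koszul complex on $x_1, \dots, x_e$ does not affect the finiteness of its projective dimension over any of the rings $Q/(f)$, so it does not change the variety. The resulting complex has homology of finite length, and is therefore quasi-isomorphic to the completion of a finite complex over $A$. Thus (i) implies (ii). Condition (iii) is a special case of (ii), and if (iii) holds, then $\cid A=0$ by Theorem \ref{dimension}.
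\end{proof}

The bound in Theorem \ref{dimension} cannot be improved in general. The following example shows that it is attained, even by a module, for every positive codimension and every defect.

\begin{example}
Let $k$ be an algebraically closed field, let $h \geq 1$ and $s \geq 0$ be integers, and put $Q = k[[X_1, \dots, X_h, Y_1, \dots, Y_s]]$. The ring
$$A = Q/(X_1^2, \dots, X_h^2, X_1Y_1, \dots, X_1Y_s)$$
has codimension $h$ and defect $s$. Let $\mathfrak{a}$ be the ideal generated by the regular sequence $X_1^2, \dots, X_h^2, Y_1, \dots, Y_s$, and consider the $A$-module $M = Q/\mathfrak{a}$. If $f = \sum a_iX_i^2 + \sum b_jX_1Y_j$ and some $a_i$ is a unit, then $f$ is a minimal generator of $\mathfrak{a}$, and so $\Pd_{Q/(f)}M$ is finite. Hence $\V_A(M)$ is contained in the $s$-dimensional subspace spanned by the classes of the $X_1Y_j$, and by Theorem \ref{dimension} it equals this subspace.
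\end{example}

When $s \geq 1$ the ring in this example has an embedded prime. For unmixed rings the bound can be raised by one. The Cohen-Macaulay case of the following result, for the dimension of the whole variety, was proved in \cite{BGP1}.

\begin{theorem}\label{unmixed}
Suppose $A$ is unmixed and not a complete intersection. Then every irreducible component of $\V_A(M)$ has dimension at least $\cid A + 1$.
\end{theorem}

\begin{proof}
By Theorem \ref{dimension} it suffices to exclude a component $W$ of dimension $\cid A$. Given such a component, put $r = \codim A$, and choose a subspace of dimension $r$ meeting $W$ only in the origin. Let $f_1, \dots, f_r$ and $J$ be as in Theorem \ref{regular}. The ring $S = Q/J$ is then a complete intersection, and $IS \neq 0$ because $A$ is not one. As shown at the end of Section 2, the associated primes of $I$ have height $r$. Every associated prime of the $S$-module $R$ is therefore a minimal prime of $S$.

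Since $S$ has no embedded primes, there is a minimal prime $\p$ of $S$ with $IS_{\p} \neq 0$. Put $L = (0:_S \p)$. The ring $S_{\p}$ is Artinian and Gorenstein, so its socle $L_{\p}$ is contained in every nonzero ideal, and in particular in $IS_{\p}$. For every other minimal prime $\q$ of $S$ we have $L_{\q}=0$. The image of $L$ in $R$ thus vanishes at all the associated primes of $R$, and so it is zero. This means that $L \subseteq IS$, which contradicts Theorem \ref{regular}.
\end{proof}

This bound is also attained, for every codimension $h \geq 2$ and every defect $s \geq 1$.

\begin{example}
Let $k$ be algebraically closed, and put
$$A_1 = k[[X_1,X_2]]/(X_1,X_2)^{s+1}, \qquad A_2 = k[[X_3, \dots, X_h]]/(X_3^2, \dots, X_h^2).$$
The Artinian ring $A = A_1 \otimes_k A_2$ has codimension $h$ and defect $s$. By Lemma \ref{hypersurface} there is a finite complex $K_{\eta}$ over $A_1$ whose variety is a hyperplane in $k^{s+2}$. For the $A$-complex $M = K_{\eta} \otimes_k A_2$ we have $C(M) \simeq C(K_{\eta}) \otimes_k C(A_2)$. Since $\V_{A_2}(A_2) = \{ 0 \}$, the K\"unneth formula and Lemma \ref{variety} show that $\V_A(M)$ has dimension $s+1$.
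\end{example}

It is natural to ask exactly which cones are support varieties over a given ring that is not a complete intersection. The results above give necessary conditions, and we do not know a complete description in general. Over a Golod ring the varieties are the hypersurfaces and the whole space, by \cite[Theorem 4.1]{BGP1}, and this covers the Cohen-Macaulay rings of codimension two that are not complete intersections. Our last result shows that the same description holds for all the unmixed ones, whatever their depth.

\begin{theorem}\label{codimtwo}
Suppose $A$ is unmixed of codimension two, and not a complete intersection. Then the support varieties of the nonzero finite complexes over $A$ are precisely $\kk^n$ and the hypersurfaces $\Z(\eta)$, where $\eta \in k[\chi_1, \dots, \chi_n]$ is homogeneous of positive degree.
\end{theorem}

\begin{proof}
The variety of $k$ is $\kk^n$, and the hypersurfaces occur by Lemma \ref{hypersurface}. Conversely, suppose $\V_A(M) \neq \kk^n$. By Theorem \ref{unmixed}, every irreducible component of $\V_A(M)$ has dimension $n-1$. By Lemma \ref{variety}, the variety is the zero set of a homogeneous radical ideal of $k[\chi_1, \dots, \chi_n]$. All the minimal primes of this ideal have height one, and so it is generated by a single homogeneous polynomial.
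\end{proof}

\end{document}
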